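\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}
\title{Holomorphic curves and periods of closed $\Gt$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the product of an elliptic curve $E$ and a compact complex symplectic surface. We show that the periods of $E$-invariant closed $\Gt$-cobordisms from $Z$ to itself are exactly the classes whose $(1,1)$-part is K\"ahler. If $Z$ is not K\"ahler, there is no such cobordism. We obtain a similar constraint for deformations of closed $\Gt$-forms on $T^7$ and $T^3\times K3$. The main tool is an area estimate for pseudoholomorphic curves which needs no taming symplectic form.
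\end{abstract}

\maketitle

\section{Introduction}
Closed $\Gt$-structures are often compared with symplectic structures. Both are given by a closed form which satisfies an open condition at each point. In the $\Gt$-case this is a {\em positive} $3$-form $\varphi$ on a $7$-manifold $M$, meaning that $(u\ip\varphi)^2\wedge\varphi\neq0$ for all tangent vectors $u\neq0$. By a theorem of Hitchin~\cite{hi00}, the torsion-free forms are the critical points of the volume on a cohomology class of closed positive forms. A basic problem is therefore to decide which classes contain positive forms, on a closed manifold~\cite[\S1]{do17} or relative to a boundary~\cite[\S3.1]{do18}. For coclosed $\Gt$-structures there is an $h$-principle~\cite{cn15}. For closed ones, associative submanifolds ought to give constraints, but no compactness theory is available which would produce them, cf.~\cite{jo16}.

\medskip

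The simplest relative case is that of Donaldson's {\em $\Gt$-cobordisms}~\cite[\S4]{do18}. Let $(Z,J)$ be a compact complex threefold and $\rho$ the real part of a holomorphic volume form. By a {\em closed $\Gt$-cobordism from $(Z,\rho)$ to itself} we mean a closed positive form
\[
\varphi=\rho_t+dt\wedge\varpi_t\quad\text{on }Z\times[0,1],\qquad \rho_0=\rho_1=\rho,
\]
oriented so that $\varpi_0$ tames $J$. As $\partial_t\rho_t=d\varpi_t$, it has a {\em period}
\[
a=\Bigl[\int_0^1\varpi_t\,dt\Bigr]\in H^2(Z,\R).
\]
If $a^{1,1}$ is a K\"ahler class, then $a$ contains a closed taming form $\varpi$ and is the period of $\rho+dt\wedge\varpi$. The question is whether other periods occur. Averaging over $t$ does not decide this, since the forms $\varpi_t$ tame different almost complex structures.

\medskip

Constraints are known for special forms with much symmetry. Semi-flat forms, which have four commuting symmetries, correspond to spacelike submanifolds of $\R^{3,3}$, see~\cite{ba10,do18}. Forms with three commuting symmetries lead to hypersymplectic triples $(\omega_1,\omega_2,\omega_3)$ on $4$-manifolds~\cite{do17,yz26}. Their periods are constrained by Stokes' theorem~\cite[Proposition 2]{do17}, and according to the recent preprint~\cite{oa26} such triples on closed manifolds deform to hyperk\"ahler ones with the same periods. With two symmetries only $\omega_1$ and $\omega_2$ remain closed, and these results no longer apply.

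\medskip

In this article we answer the question for two symmetries. Let $X$ be a compact connected complex surface with a holomorphic symplectic form $\sigma_1+i\sigma_2$. Thus $X$ is a torus, a K3 surface or a primary Kodaira surface~\cite{bhpv}. Let $E=\R^2/\Z^2$ have coordinate $1$-forms $\theta^1,\theta^2$ and holomorphic $1$-form $\theta^1-i\theta^2$, and put
\[
Z=E\times X,\qquad\rho=\theta^1\wedge\sigma_1+\theta^2\wedge\sigma_2 .
\]

\begin{thm}\label{cob}{\bf(Periods of cobordisms)}
{\rm(i)} Let $X$ be a torus or a K3 surface. A class $a\in H^2(Z,\R)$ is the period of an $E$-invariant closed $\Gt$-cobordism from $(Z,\rho)$ to itself if and only if $a^{1,1}$ is a K\"ahler class.

{\rm(ii)} If $X$ is a Kodaira surface, there is no $E$-invariant closed $\Gt$-cobordism from $(Z,\rho)$ to itself.
\end{thm}

No smallness or curvature condition is imposed on the cobordism. The method also applies to closed manifolds. We write $\partial_1,\partial_2$ for the generators of the $E$-action.

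\begin{thm}\label{closed}{\bf(Periods of deformations)}
Let $M=E\times T^5$ with a constant positive form $\varphi_0$, or $M=E\times X\times S^1$ with $X$ a K3 surface and $\varphi_0=\rho+dt\wedge\varpi$ for a product K\"ahler form $\varpi$. Let $(\varphi_s)_{s\in[0,1]}$ be a smooth path of $E$-invariant closed positive forms along which the classes $[\partial_1\ip\varphi_s]$ and $[\partial_2\ip\varphi_s]$ are constant. Then $[\varphi_1]$ contains a torsion-free positive form.
\end{thm}

For the proofs we slice $M/E$ into $4$-manifolds. The two closed $2$-forms define an almost complex structure on each slice, and every path of holomorphic curves through the slices gives an inequality for the periods (Section~\ref{alg}). No taming symplectic form is given on the slices, so the area of a curve is not controlled by its homology class. We show instead that the area grows at most exponentially along paths with suitably prescribed flux (Lemma~\ref{area}). Hence curves can be carried through all slices. The two theorems follow in Sections~\ref{seccob} and~\ref{secclosed}.

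Both symmetries are essential to the argument. We do not settle the problem for one symmetry or none.

\medskip

{\em Conventions.} (i) A positive form determines an orientation, which we do not fix in advance. We write $\theta^{12}=\theta^1\wedge\theta^2$.

(ii) Holomorphic curves are compact, connected and carry their complex orientation. We use positivity of intersections and the adjunction formula in almost complex $4$-manifolds~\cite[\S2.6, Appendix E]{ms12}. We also use Gromov's theorem in the following form~\cite{gr85,is00}: if $J_k\to J$ on a compact manifold, then $J_k$-holomorphic curves of fixed genus and bounded area subconverge to a stable $J$-holomorphic curve. None of these results needs a symplectic form.

\section{Positive forms with two symmetries}\label{alg}

\subsection{Definite pairs}
Following~\cite{do06}, we call two $2$-forms $\omega_1,\omega_2$ on a $4$-dimensional vector space $H$ a {\em definite pair} if every nontrivial linear combination is nondegenerate. There is then a unique $\tau$ in the upper half plane with $(\omega_1+\tau\omega_2)^2=0$, and a unique complex structure on $H$ for which $\omega_1+\tau\omega_2$ has type $(2,0)$. The complex lines are the $2$-planes on which both forms vanish. If $\ell$ is such a line and $n\notin\ell$, then $n\ip(\omega_1+\tau\omega_2)$ is a nonzero $(1,0)$-form on $\ell$. Therefore
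\begin{equation}\label{normal}
(n\ip\omega_1)\wedge(n\ip\omega_2)\big|_\ell>0 .
\end{equation}
A definite pair on a $4$-manifold thus gives an almost complex structure with $c_1=0$.

\subsection{The positivity condition}
Let $Y$ be a $5$-manifold. Any invariant $3$-form on $E\times Y$ can be written uniquely as
\begin{equation}\label{dec}
\varphi=-\theta^{12}\wedge\alpha+\theta^1\wedge\omega_1+\theta^2\wedge\omega_2+\gamma
\end{equation}
with forms $\alpha,\omega_1,\omega_2,\gamma$ on $Y$. It is closed if and only if these four forms are closed. Up to sign, a primitive of $\alpha$ is a multi-moment map in the sense of~\cite{masw12}.

\begin{lem}\label{pos}
The form~\eqref{dec} is positive at a point if and only if the following hold there:

{\rm(i)} $\alpha\neq0$, and $\omega_1,\omega_2$ restrict to a definite pair on $H=\ker\alpha$.

{\rm(ii)} For every complex line $\ell\subset H$ and every $w\in TY$ with $\alpha(w)=1$,
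\begin{equation}\label{ineq}
\bigl(w\ip\gamma+(w\ip\omega_1)\wedge(w\ip\omega_2)\bigr)\big|_\ell>0 .
\end{equation}
\end{lem}
\begin{proof}
For $v=v_1\partial_1+v_2\partial_2$ we have
\[
(v\ip\varphi)^2\wedge\varphi=-3\,\theta^{12}\wedge\alpha\wedge(v_1\omega_1+v_2\omega_2)^2,
\]
so (i) is necessary. Assume it from now on. After an $\mathrm{SL}(2,\R)$-change of $\theta^1,\theta^2$, which leaves~\eqref{ineq} unchanged, $\omega_1+i\omega_2$ has type $(2,0)$ on $H$. Write $\gamma|_H=\beta\wedge\omega_1$. The restriction of $\varphi$ to $U=\R^2\oplus H$ is then the real part of
\[
(\theta^1+\beta-i\theta^2)\wedge(\omega_1+i\omega_2).
\]
This defines a complex structure on $U$, in which $\R^2$ is a complex line oriented by $-\theta^{12}$. Fix $w_0$ with $\alpha(w_0)=1$ and let $\varpi=(w_0\ip\varphi)|_U$. By~\cite[\S2.1]{do18}, $\varphi$ is positive if and only if $\varpi$ tames this complex structure or its negative. The second case cannot occur, because $\varpi=-\theta^{12}$ on $\R^2$.

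Every complex line of $U$ lies in one of the complex planes $K=\R^2\oplus\ell$. So $\varpi$ is taming if and only if $(\varpi^{1,1}|_K)^2>0$ for all $\ell$. As $n$ runs through $H$, the forms $(n\ip\varphi)|_K$ run through all real forms of type $(2,0)+(0,2)$ on $K$. Hence $(\varpi^{1,1}|_K)^2$ is the minimum over $w\in w_0+H$ of
\[
(w\ip\varphi)^2\big|_K=-2\,\theta^{12}\wedge\bigl(w\ip\gamma+(w\ip\omega_1)\wedge(w\ip\omega_2)\bigr)\big|_\ell .
\]
This proves the lemma.
\end{proof}

\section{Holomorphic curves without a taming form}\label{curves}

Let $X$ be a closed $4$-manifold and $I$ a compact interval with coordinate $r$. By a {\em family} we mean two closed $2$-forms $\omega_1,\omega_2$ on $X\times I$ which restrict to a definite pair on every slice $X_r=X\times\{r\}$. A smooth path $(\omega^r_1,\omega^r_2)$ of closed definite pairs with constant cohomology classes gives a family $\omega_i^r+dr\wedge b_i^r$, where $db_i^r=\partial_r\omega_i^r$.

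\subsection{Deformations and flux}
Let $\mathcal M_g$ be the space of embedded holomorphic curves of genus $g$ in the slices. For such a curve $C$, the space $H^1(C,\R)^2$ carries the quadratic form
\[
q(x_1,x_2)=\int_Cx_1\wedge x_2
\]
of signature $(2g,2g)$. If $w=\dot r\,\partial_r+n$ is the velocity of a path in $\mathcal M_g$, with $n$ normal to $C$ in $X_r$, then the $1$-forms $a_i=(w\ip\omega_i)|_C$ are closed. We call
\[
\Phi(w)=([a_1],[a_2])\in H^1(C,\R)^2
\]
the {\em flux} of $w$. The next lemma is McLean's argument~\cite{ml98}, adapted to definite pairs.

\begin{lem}\label{def}
The space $\mathcal M_g$ is a manifold of dimension $2g+1$, and $r:\mathcal M_g\to I$ is a submersion. The flux maps $\ker dr$ isomorphically onto a $2g$-dimensional subspace on which $q$ is positive definite.
\end{lem}
\begin{proof}
Describe surfaces near $C$ by normal vector fields. Restricting $\omega_1,\omega_2$ to them gives a smooth map between H\"older spaces whose zero set is $\mathcal M_g$. By Stokes' theorem it takes values in pairs of exact $2$-forms.

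By~\eqref{normal}, the map $n\mapsto\xi=(n\ip\omega_1)|_C$ identifies the normal bundle with $T^*C$. Moreover $(n\ip\omega_2)|_C=B\xi$ for an endomorphism $B$ with $\xi\wedge B\xi>0$ for $\xi\neq0$. The linearisation at fixed $r$ is
\[
\xi\longmapsto(d\xi,\,dB\xi).
\]
The scalar operator $f\mapsto dB\,df$ is elliptic of index zero, and $\int f\,dB\,df=-\int df\wedge B\,df$. Its kernel therefore consists of the constants, and its image of the exact $2$-forms. Correcting $\xi$ by $df$, we see that the linearisation is onto and that its kernel contains exactly one form in each class of $H^1(C,\R)$. The implicit function theorem and elliptic regularity give the first assertion. The second follows from~\eqref{normal}.
\end{proof}

\subsection{The area estimate}
Fix a $2$-form $\chi$ on $X\times I$, not assumed closed, which restricts to a positive $(1,1)$-form on each slice. We measure lengths and areas with the associated Hermitian metrics.

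\begin{lem}\label{area}
For every $q_0\geq0$ there is a constant $K$, depending only on $q_0$, $\chi$ and the family, with the following property. If $C_r\subset X_r$ is a path in $\mathcal M_g$ whose flux satisfies $q(\Phi)\leq q_0$, then the area $A(r)$ of $C_r$ satisfies
\[
|A'|\leq K(A+1).
\]
\end{lem}
\begin{proof}
Let $w=\partial_r+n$ be the velocity, with $n$ orthogonal to $C_r$. Since $A=\int_{C_r}\chi$,
\begin{equation}\label{var}
|A'|=\Bigl|\int_{C_r}w\ip d\chi\Bigr|\leq K_1\Bigl(A+\int_{C_r}|n|\,\chi\Bigr).
\end{equation}
The forms $\partial_r\ip\omega_i$ are bounded. By compactness, the left-hand side of~\eqref{normal} is at least a fixed positive multiple of $|n|^2\chi$. So on $C_r$ we have pointwise
\[
a_1\wedge a_2\geq\bigl(K_2^{-1}|n|^2-K_2|n|-K_2\bigr)\chi\geq(|n|-K_3)\,\chi .
\]
The integral of the left-hand side is $q(\Phi)$. Hence $\int|n|\,\chi\leq q_0+K_3A$, which we insert in~\eqref{var}.
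\end{proof}

\subsection{Transport of curves}
Without a taming form, a limit of curves could contain null-homologous components. We deal with these in the two cases that we need.

\begin{prp}\label{sphere}
Suppose that the classes in $H_2(X,\Z)$ annihilated by both $\omega_1$ and $\omega_2$ are the multiples of a class $\delta$ with $\delta^2=-2$. If one slice contains an embedded holomorphic sphere of class $\delta$, then every slice contains exactly one, and these spheres form a smooth path.
\end{prp}
\begin{proof}
Uniqueness follows from $\delta^2<0$. By Lemma~\ref{def}, the set of $r$ for which the sphere exists is open, and the sphere varies smoothly. Its flux is zero, so by Lemma~\ref{area} its area is bounded on each component of this set.

At an endpoint of a component, Gromov's theorem writes $\delta$ as a positive combination of classes of simple holomorphic spheres. Each of these classes is a multiple $m\delta$, and adjunction gives $-2m^2\geq-2$. One of the spheres must therefore have class $\delta$, and by adjunction it is embedded. So the endpoint belongs to the set.
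\end{proof}

Now let $\pi_2(X)=0$, and let $\Lambda\cong\Z^2$ be a central subgroup of $\pi_1(X)$ with torsion-free quotient. A {\em $\Lambda$-torus} is an embedded holomorphic torus whose fundamental group maps isomorphically onto $\Lambda$. Fluxes of $\Lambda$-tori lie in the fixed space $\mathcal H=\mathrm{Hom}(\Lambda,\R)^2$. Along a path of $\Lambda$-tori, $q$ is a fixed form of signature $(2,2)$ on $\mathcal H$.

\begin{prp}\label{torus}
{\rm(i)} The $\Lambda$-tori of area at most a given constant form a compact subset of $\mathcal M_1$.

{\rm(ii)} Let $C$ be a $\Lambda$-torus, $p\in\mathcal H$, and $N\subset\mathcal H$ a negative definite plane. Then $C$ lies on a smooth path $(C_r)_{r\in I}$ of $\Lambda$-tori whose flux stays in $p+N$.
\end{prp}
\begin{proof}
(i) Consider a Gromov limit. A loop which collapses is contractible in $X$, hence in the torus. So the limit consists of a torus $C'$, whose fundamental group maps isomorphically onto $\Lambda$, with trees of spheres attached.

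The map on $C'$ covers a simple curve, which must be a torus as well. The image of its fundamental group contains $\Lambda$ with finite index, and so equals $\Lambda$ because $\pi_1(X)/\Lambda$ is torsion-free. Thus $C'$ is itself simple.

The spheres are null-homologous. Hence $C'$ has the same self-intersection as the approximating tori, which is zero since $c_1=0$. By adjunction $C'$ is embedded. If there were nonconstant spheres, one of them would meet $C'$ and so have positive intersection number with it. This is impossible, and the convergence is smooth.

(ii) By Lemma~\ref{def}, $\Phi(\ker dr)$ is a complement to $N$. So the conditions $dr(w)=1$ and $\Phi(w)\in p+N$ define a smooth vector field on the component of $\mathcal M_1$ containing $C$. The form $q$ is bounded above on $p+N$. By Lemma~\ref{area} and (i), the integral curve through $C$ stays in a compact set and so extends over $I$.
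\end{proof}

Finally, suppose that the family comes from a closed positive form~\eqref{dec} with $Y=X\times I$ and $\alpha=dr$. Let $\Sigma$ be the $3$-manifold swept out by a path of curves $C_r$. Integrating~\eqref{ineq} over $\Sigma$ gives
\begin{equation}\label{key}
\int_\Sigma\gamma+\int_Iq(\Phi(r))\,dr>0 .
\end{equation}

\section{Cobordisms}\label{seccob}

We now prove Theorem~\ref{cob}. If $a^{1,1}$ is K\"ahler, then $a$ contains the sum of an invariant K\"ahler form and the real part of a holomorphic $2$-form. This gives the required cobordism, as in the introduction. It remains to establish the constraints.

\subsection{The period}
Let $\varphi$ be an invariant cobordism, written as in~\eqref{dec} with $Y=X\times[0,1]$. On both ends $\alpha$ and $\gamma$ restrict to zero, and $\omega_i$ restricts to $\sigma_i$. In particular $\alpha=dr$ for a function $r$ which is $0$ on $X\times\{0\}$ and a constant $c$ on $X\times\{1\}$. It has no critical points, and it increases inwards at $t=0$ because $\varpi_0$ is positive on $E$. So $c>0$, and $r:Y\to[0,c]$ is a trivial fibration. We are thus in the setting of Section~\ref{curves}.

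The period has a closed representative of the form
\[
\bar\varpi=-c\,\theta^{12}-\theta^1\wedge b_1-\theta^2\wedge b_2+k,\qquad b_i\in\Omega^1(X),\quad k\in\Omega^2(X),
\]
which we take to be constant if $X$ is a torus. The components of $\bar\varphi=\rho+dt\wedge\bar\varpi$ are
\[
\bar\alpha=c\,dt,\qquad\bar\omega_i=\sigma_i+dt\wedge b_i,\qquad\bar\gamma=dt\wedge k .
\]
The difference $\varphi-\bar\varphi$ has an invariant primitive which restricts to zero on both ends. Indeed, for $\bar\varpi=\int_0^1\varpi_t\,dt$ we can take $\int_0^t(\varpi_s-\bar\varpi)\,ds$, and another choice of $\bar\varpi$ changes this by a form divisible by $dt$. So the components of $\varphi$ and $\bar\varphi$ have the same integrals over chains with boundary in $\partial Y$. In particular, for a path of curves from one end to the other,
\begin{equation}\label{per}
\int_\Sigma\gamma=\int_{C_0}k .
\end{equation}

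\subsection{Kodaira surfaces}
A primary Kodaira surface is a principal elliptic bundle over an elliptic curve, and a fibre $C_0$ is zero in real homology~\cite{bhpv}. Proposition~\ref{torus} applies with $\Lambda=\pi_1(C_0)$. Taking $p=0$, we get a path with $q(\Phi)\leq0$. Then~\eqref{key} and~\eqref{per} give $\int_{C_0}k>0$, a contradiction. This proves (ii).

\subsection{K3 surfaces}\label{k3}
Here $H^1(X,\R)=0$, so we have to show that $[k]^{1,1}$ is a K\"ahler class on $X$. Fix a K\"ahler form $\kappa$, and let $P$ be the plane spanned by $[\sigma_1]$ and $[\sigma_2]$. We identify $H_2$ with $H^2$ and call integral classes of square $-2$ {\em roots}.

\begin{lem}\label{roots}
Let $x\in P^\perp$ with $x\cdot[\kappa]>0$ be either a root or a real class with $x^2=0$. Then $x\cdot[k]\geq0$.
\end{lem}
\begin{proof}
There are roots $\delta_j$ whose rays converge to the ray of $x$. If $x$ is a root, take $\delta_j=x$. Otherwise recall that the rational rays are dense in the null cone. For a primitive isotropic class $f$, the lattice $f^\perp/f$ is even and unimodular of signature $(2,18)$, so there is a root $\delta\perp f$. The rays of the roots $\delta+mf$ converge to that of $f$.

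The hyperplanes $\delta_j^\perp$ converge to $x^\perp\supset P$. We can therefore choose positive planes $P_j\subset\delta_j^\perp$ with $P_j\to P$. For a generic choice, the integral classes orthogonal to $P_j$ are the multiples of $\delta_j$. By the local Torelli theorem, $P_j$ is the period plane of a complex structure with holomorphic form $\sigma_1^j+i\sigma^j_2$, where $\sigma^j_i\to\sigma_i$ smoothly. These complex structures have K\"ahler classes converging to $[\kappa]$, which pair positively with $\delta_j$ for large $j$. By Riemann--Roch, $\delta_j$ is effective. As it generates the Picard group, it is the class of a smooth rational curve.

For large $j$ the closed form
\[
\varphi+\theta^1\wedge(\sigma^j_1-\sigma_1)+\theta^2\wedge(\sigma^j_2-\sigma_2)
\]
is positive, and it has the same $\alpha$ and $\gamma$ as $\varphi$. Proposition~\ref{sphere} carries the rational curve through all its slices, with zero flux. By~\eqref{key} and~\eqref{per} we get $\delta_j\cdot[k]>0$, and we pass to the limit.
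\end{proof}

For small $\varepsilon>0$ the lemma also applies to the cobordism $\varphi-\varepsilon\,dt\wedge\kappa$. So in fact $x\cdot[k]>0$ for all such $x$. The inequalities for null $x$ place $[k]^{1,1}$ in the positive cone, and those for roots show that it is positive on every smooth rational curve. These conditions characterise the K\"ahler cone~\cite[Theorem 8.5.2]{hu16}.

\subsection{Tori}\label{tori}
Now $\bar\varphi$ has constant coefficients and satisfies condition (i) of Lemma~\ref{pos}. We verify condition (ii) for it.

Suppose first that the complex line $\ell$ is rational. It defines a linear $\Lambda$-torus $C_0=\ell/\Lambda$ in $X$. For a constant vector $v$ put
\[
\bar\Phi(v)=\bigl((v\ip\bar\omega_1)|_\ell,(v\ip\bar\omega_2)|_\ell\bigr)\in\mathcal H .
\]
By~\eqref{normal}, $\bar\Phi$ maps $\ker\bar\alpha/\ell$ isomorphically onto a positive plane. Fix a negative definite plane $N$ and a constant vector $w$ with $\bar\alpha(w)=1$. Proposition~\ref{torus} gives a path $(C_r)_{r\in[0,c]}$ starting at $C_0$, with flux in $\bar\Phi(w)+N$.

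The last curve $C_c$ is an elliptic curve in a complex torus, so it is a translate of $C_0$. Lift the path to the covering of $Y$ with fundamental group $\Lambda$, and let $D$ be a vector which translates the first curve to the last. Then $\bar\alpha(D)=c$. The total flux on a loop is given by the integrals of the $\omega_i$ over the cylinder which the loop sweeps out, and we may replace $\omega_i$ by $\bar\omega_i$ in these integrals. Hence
\[
\frac1c\int_0^c\Phi(r)\,dr=\bar\Phi(D/c).
\]
It follows that $\bar\Phi(D/c-w)$ lies both in $N$ and in the positive plane, so it vanishes. The mean flux is therefore $\bar\Phi(w)$. Since $q$ is concave on $\bar\Phi(w)+N$, Jensen's inequality together with~\eqref{key} and~\eqref{per} gives
\[
0<\int_{C_0}k+c\,q(\bar\Phi(w))
=c\int_{C_0}\bigl(w\ip\bar\gamma+(w\ip\bar\omega_1)\wedge(w\ip\bar\omega_2)\bigr).
\]
This is~\eqref{ineq} for $\bar\varphi$. Note that we only used that $(\sigma_1,\sigma_2)$ is a constant definite pair.

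An arbitrary complex line $\ell$ is a limit of rational planes $\ell_j$. Choose constant $2$-forms $\eta^j_i\to0$ such that $\sigma_i+\eta_i^j$ vanishes on $\ell_j$. Applying the above to $\varphi+\theta^1\wedge\eta^j_1+\theta^2\wedge\eta^j_2$, we get~\eqref{ineq} for $\bar\varphi$ and $\ell$, with $\geq$ in place of $>$. The same holds for $\varphi-\varepsilon\,dt\wedge\kappa$ with $\kappa$ a constant K\"ahler form, so the inequality is strict.

Thus $\bar\varphi$ is positive. As $\bar\varpi$ is positive on $E$, it tames $J$, and $a^{1,1}$ is K\"ahler. This completes the proof of Theorem~\ref{cob}.\qed

\section{Closed manifolds}\label{secclosed}

\subsection{Two families}
We turn to Theorem~\ref{closed}. Write $M=E\times Y$ and decompose $\varphi_s$ as in~\eqref{dec}. The hypothesis says that the classes of $\alpha^s$, $\omega^s_1$ and $\omega^s_2$ do not depend on $s$. This remains true if we add one small closed invariant form to all the $\varphi_s$.

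Suppose that $[\alpha^s]$ is $c>0$ times a primitive integral class, as is automatic for $Y=X\times S^1$. Then the forms $\alpha^s$ define a smooth path of fibrations $Y\to\R/c\Z$ with connected fibres, and we obtain two families. In the {\em first family}, the slices are the fibres over $0$ for $s\in[0,1]$, with the restrictions of the $\omega_i^s$. The {\em second family} is the infinite cyclic covering of $Y$, with the lifts of the $\omega^1_i$ and with $dr=\alpha^1$. It is periodic with period $c$, and it satisfies~\eqref{key} on every compact interval. Its slice $r=0$ is the last slice of the first family.

\subsection{The product of a K3 surface and a torus}
Write $[\gamma^1]=[dt\wedge k]$, where $\int_{S^1}dt=1$. Perturb all the $\varphi_s$ as in the proof of Lemma~\ref{roots}, and carry the sphere of class $\delta_j$ through the first family and then through the second. By uniqueness it returns to itself after one period. It therefore sweeps out a closed $3$-manifold in $Y$, and~\eqref{key} gives $\delta_j\cdot[k]>0$.

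The two families do not involve $\gamma^1$, so the same argument applies to $\gamma^1-\varepsilon\,dt\wedge\kappa$. As in Section~\ref{k3}, the class $[k]^{1,1}$ is K\"ahler. By Yau's theorem we may take $k$ to be the sum of a Ricci-flat K\"ahler form and a constant linear combination of $\sigma_1$ and $\sigma_2$. Then $\rho+dt\wedge(-c\,\theta^{12}+k)$ is a positive form in $[\varphi_1]$. It is parallel for the product metric, hence torsion-free.

\subsection{The seven-torus}
Let $\bar\varphi$ be the constant representative of $[\varphi_1]$. Its components $\bar\alpha,\bar\omega_i$ are those of $\varphi_0$, so it satisfies condition (i) of Lemma~\ref{pos}. Assume first that $\ker\bar\alpha$ and the complex line $\ell\subset\ker\bar\alpha$ are rational. We use $\Lambda$, $\bar\Phi$, $N$ and $w$ as in Section~\ref{tori}.

Carrying a linear torus through the first family, we find a $\Lambda$-torus $C_0$ in its last slice. Conversely, every $\Lambda$-torus in that slice can be carried back to a linear one along a path with $q(\Phi)\leq0$. By Lemma~\ref{area} these tori have uniformly bounded area, and by Proposition~\ref{torus} they form a compact set.

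Now carry $C_0$ through the second family over $[0,L]$, with flux in $\bar\Phi(w)+N$, where $L$ is a large multiple of $c$. The projections of $C_0$ and $C_L$ to $Y$ lie in the compact set just described. They can therefore be joined to linear tori by homotopies which are bounded in $C^1$, independently of $L$. In the covering $\R^5/\Lambda$, let $D$ translate the first of the resulting linear tori to the second. By Stokes' theorem,
\[
L=\bar\alpha(D)+O(1),\qquad\int_0^L\Phi\,dr=\bar\Phi(D)+O(1),\qquad
\int_\Sigma\gamma^1=\int_{\ell/\Lambda}D\ip\bar\gamma+O(1).
\]
The first relation says that $D-Lw$ is within bounded distance of $\ker\bar\alpha$. The second says that $\bar\Phi(D-Lw)$ is within bounded distance of $N$. Hence $D=Lw+O(1)$ modulo $\ell$. We divide~\eqref{key} by $L$, apply Jensen's inequality and let $L\to\infty$. This gives
\[
\bigl(w\ip\bar\gamma+(w\ip\bar\omega_1)\wedge(w\ip\bar\omega_2)\bigr)\big|_\ell\geq0 .
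\]

In general we approximate the flag $\ell\subset\ker\bar\alpha$ by rational flags, and add small constant forms to all the $\varphi_s$ so that the previous case applies. The inequality passes to the limit. It also holds for $\gamma^1-\varepsilon\,\bar\alpha\wedge\kappa$, where $\kappa$ is constant and tames the complex structure of $\ker\bar\alpha$, and so it is strict. By Lemma~\ref{pos} the constant form $\bar\varphi$ is positive. This proves Theorem~\ref{closed}.\qed

\medskip

Taking one of the two circles to be a product factor gives a statement in dimension six. Recall that a $3$-form on a $6$-manifold is {\em definite} if it is the real part of a nowhere vanishing $(3,0)$-form for an almost complex structure.

\begin{cor}
Let $\omega$ be a constant symplectic form on $T^6$, and let $v$ generate a circle of translations. Let $(\rho_s)_{s\in[0,1]}$ be a smooth path of $v$-invariant closed definite forms tamed by $\omega$, with $\rho_0$ constant and $[v\ip\rho_s]$ independent of $s$. Then the constant representative of $[\rho_1]$ is definite and tamed by $\omega$.
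\end{cor}
\begin{proof}
Apply Theorem~\ref{closed} to $\rho_s+dt\wedge\omega$ on $T^6\times S^1$, with $E$ generated by $v$ and $\partial_t$.
\end{proof}

\begin{rmk}
In Theorem~\ref{closed} the path $\varphi_s$ serves only to supply the first family. We do not know whether every $E$-invariant closed positive form on $T^7$ has a positive cohomology class.
\end{rmk}

\end{document}
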